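# The initial fixed point of the complete Segal space construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldthorpe proved that sheaves of $(\infty,\infty)$-categories on an $\infty$-topos $\mathcal X$ form the terminal fixed point of the complete Segal space construction on $\mathcal X$-distributors. We prove that an initial fixed point also exists, for every $\mathcal X$, and that all fixed points become equivalent after inverting $\infty$-surjections. If $\mathcal X$ is hypercomplete, the initial fixed point consists of the coinductively complete sheaves and embeds fully faithfully in every other fixed point. Adámek's chain does not produce it: for nontrivial $\mathcal X$ the chain stabilises at no ordinal.

## 1. Introduction

"Category" means $(\infty,1)$-category, and $\mathcal X$ is an $\infty$-topos. Lurie's construction of complete Segal space objects [L] is an endofunctor $F=\mathbf{CSS}_{\mathcal X}$ of the category $\mathbf D=\mathbf{Dist}^R_{\mathcal X}$ of $\mathcal X$-distributors [G24]. Over spaces, $F\mathcal Y$ is the category of $\mathcal Y$-enriched categories [Ha]. Let $\mathbf{Fix}_F$ be the category of distributors $\mathcal Y$ equipped with an equivalence $\mathcal Y\simeq F\mathcal Y$.

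### Previous results

Goldthorpe [G24, Theorem A] proved that the category $\mathcal T=\mathbf{Sh}_{(\infty,\infty)}(\mathcal X)$ is terminal in $\mathbf{Fix}_F$. His abstract also announces an initial fixed point, namely the limit $\mathbf{Sh}_\omega(\mathcal X)$ of the categories $\mathbf{Sh}_{(\infty,n)}(\mathcal X)$ along localisations. The body of that paper contains no such theorem, and remarks that $F$ probably does not preserve colimits in general.

Over spaces, Ozornova–Rovelli–Walde [ORW] and Gepner–Heine [GH] proved that $\mathbf{Cat}_\omega=\mathbf{Sh}_\omega$ is a reflective subcategory of $\mathcal T$. In [ORW] the localisation of $\mathcal T$ at the $\infty$-surjections is identified with the coinductively complete objects, as conjectured by Loubaton [Lo]. The proof uses the axiom of choice, which fails internally in most topoi. Building on an example of Henry–Loubaton [HL], the same paper establishes strict inclusions
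$$\mathbf{Cat}_\omega\subsetneq\{\omega\text{-complete}\}\subsetneq\{\text{coinductively complete}\}\subsetneq\mathcal T.$$

These results compare particular subcategories of $\mathcal T$. To my knowledge, the existence of an initial fixed point was open even over spaces.

### New results

**Theorem A.** For every $\infty$-topos $\mathcal X$, the category $\mathbf{Fix}_F$ has an initial object $\mathcal I$. Moreover, $\mathcal I$ is the initial $F$-algebra in $\mathbf D$.

The objects of any fixed point $\mathcal Y$ have iterated hom-objects. Call a map *$\infty$-surjective* if it and all the induced maps of iterated hom-objects are surjective on objects. Let $\mathcal Y^h\subseteq\mathcal Y$ consist of the objects local for these maps.

**Theorem B.**

1. For every $\mathcal X$ and every fixed point $\mathcal Y$, the subcategory $\mathcal Y^h$ is reflective and is the localisation of $\mathcal Y$ at the $\infty$-surjections. Every morphism $\mathcal Y\to\mathcal Z$ of fixed points restricts to an equivalence $\mathcal Y^h\simeq\mathcal Z^h$. In particular this holds for Goldthorpe's unique morphism $\mathcal Y\to\mathcal T$.
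2. If $\mathcal X$ is hypercomplete, the unique morphism $\mathcal I\to\mathcal Y$ is fully faithful with essential image $\mathcal Y^h$. If $\mathcal X$ is not hypercomplete, its image is not contained in $\mathcal Y^h$.
3. If $\mathcal X$ is hypercomplete, $\mathcal I\simeq\mathcal T^h$ is the category of coinductively complete sheaves of $(\infty,\infty)$-categories (Definition 5.2).

Adámek's chain is given by $\mathcal A_0=\mathcal X$, $\mathcal A_{\alpha+1}=F\mathcal A_\alpha$, and colimits in $\mathbf D$ at limit ordinals. Thus $\mathcal A_n=\mathbf{Sh}_{(\infty,n)}(\mathcal X)$ and $\mathcal A_\omega=\mathbf{Sh}_\omega(\mathcal X)$.

**Theorem C.**

1. If $\mathcal X$ is not the trivial topos, then $\mathcal A_\alpha\to F\mathcal A_\alpha$ is not an equivalence for any small ordinal $\alpha$. In particular, the canonical map $\mathbf{Sh}_\omega(\mathcal X)\to F\,\mathbf{Sh}_\omega(\mathcal X)$ is not an equivalence.
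2. If every object of $\mathcal X$ is the limit of its Postnikov tower, then $\mathcal I\subseteq\mathcal T$ is the union of the essential images of the functors $\mathcal A_\alpha\to\mathcal T$.

Over spaces, the description of $\mathcal T^h$ in B(3) is due to [ORW]. Our proof needs no choice principle in $\mathcal X$. For non-hypercomplete $\mathcal X$ we construct $\mathcal I$ explicitly, but we do not determine whether $\mathcal I\to\mathcal T$ is fully faithful.

The method is to drop the completeness condition. For the resulting functor $G$, Adámek's chain converges after $\omega$ steps to a category $\mathcal P$, a relative of the flagged higher categories of Ayala–Francis [AF]. We find $\mathcal I$ as the smallest $F$-stable subdistributor of $\mathcal P$. The key input is Proposition 3.4: every morphism of fixed points has $\infty$-surjective unit and counit.

## 2. Distributors and Segal objects

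A map in $\mathcal X$ is *surjective* if it is an effective epimorphism. Every map is $(-1)$-connective. For $n\ge0$, a map is $n$-connective if and only if it is surjective with $(n-1)$-connective diagonal [HTT, §6.5.1].

A *distributor* is a presentable category $\mathcal Y$ containing $\mathcal X$ as a full subcategory, such that the inclusion has a left adjoint $\pi$ and a right adjoint $\kappa$, and such that the following holds [L, Corollary 1.2.5].

> **(D)** Let $\bar y\to\bar x$ be a transformation of diagrams $K^\triangleright\to\mathcal Y$, with $K$ small. Suppose that $\bar x$ is a colimit diagram in $\mathcal X$ and that the restriction to $K$ is cartesian. Then $\bar y$ is a colimit diagram if and only if the whole transformation is cartesian.

In particular, $\mathcal Y_{/x}\simeq\lim_k\mathcal Y_{/x_k}$ whenever $x=\operatorname{colim}x_k$ in $\mathcal X$.

A morphism $\phi:\mathcal Y\to\mathcal Z$ of $\mathbf D$ is a right adjoint under $\mathcal X$ that commutes with $\kappa$. The last condition says that the left adjoint $\psi$ restricts, via the counit, to the identity of $\mathcal X$. We call $\phi$ *exact* if $\psi$ preserves all fibre products $a\times_xb$ with $x\in\mathcal X$.

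A *subdistributor* is the essential image of a fully faithful morphism of $\mathbf D$. Its inclusion is a monomorphism in $\mathbf D$, and every morphism with values in it factors through it in $\mathbf D$.

Let $G\mathcal Y$ be the category of simplicial objects $p$ in $\mathcal Y$ that satisfy the Segal condition and have $p_0\in\mathcal X$. It is an accessible localisation of $\operatorname{Fun}(\Delta^{\rm op},\mathcal Y)$, and it contains $\mathcal X$ as the constant objects. The functor $G\mathcal Y\to\mathcal X$, $p\mapsto p_0$, has the right adjoint $\operatorname{cosk}x=x^{\bullet+1}$.

Every $f:p\to q$ in $G\mathcal Y$ factors functorially as
$$p\longrightarrow f^*q:=q\times_{\operatorname{cosk}q_0}\operatorname{cosk}p_0\longrightarrow q.\tag{1}$$
The first map is invertible in degree $0$. In degree $1$ it is the map on hom-objects,
$$\partial f:p_1\longrightarrow q_1\times_{q_0\times q_0}(p_0\times p_0).$$
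In degree $k$ it is a fibre product of $k$ copies of $\partial f$ over $p_0$. Call $f$ *fully faithful* if $\partial f$ is invertible, and a *cover* if in addition $f_0$ is surjective. For a map $f$ in $\mathcal X$, the map $\partial f$ is its diagonal.

The inclusion of the groupoid objects of $\mathcal X$ into $G\mathcal Y$ has a right adjoint $\operatorname{Gp}$, and $(\operatorname{Gp}p)_0=p_0$. The subcategory $F\mathcal Y\subseteq G\mathcal Y$ consists of the *complete* objects, those for which $\operatorname{Gp}p$ is constant. We use the following known facts.

* **(F1)** The inclusion $F\mathcal Y\subseteq G\mathcal Y$ has a left adjoint $\ell$, called completion. It inverts exactly the fully faithful maps that induce an equivalence on $|\operatorname{Gp}(-)|$, and it preserves fibre products over objects of $\mathcal X$. See [L, Theorem 1.2.13] and [G24, Proposition 3.5.3].
* **(F2)** $F$ is an endofunctor of $\mathbf D$, acting levelwise on morphisms. Weakly contractible limits in $\mathbf D$ exist, are computed on underlying categories, and are preserved by $F$. The distributor $\mathcal X$ is initial. See [G24, 3.2.3, 3.2.5, 3.3.5, 3.3.7].
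* **(F3)** $\mathcal T=\lim_nF^n\mathcal X$, with the limit taken along cores, is the terminal $F$-coalgebra. The inclusion $\mathcal X\to\mathcal T$ is exact. See [G24, 3.4.3, 3.4.4, 3.5.8].

**Lemma 2.1.** A map $f$ is a cover if and only if $f_0$ is surjective and $\ell f$ is invertible. The units $p\to\ell p$ are covers. Covers are closed under colimits in the arrow category of $G\mathcal Y$.

*Proof.* Let $f:p\to q$ be a cover, so that $p=f^*q$. Since $\operatorname{Gp}$ preserves limits,
$$\operatorname{Gp}p=\operatorname{Gp}q\times_{\operatorname{cosk}q_0}\operatorname{cosk}p_0.$$
Groupoids in $\mathcal X$ are effective, so this is the Čech nerve of the surjection $p_0\to q_0\to|\operatorname{Gp}q|$. Thus $\ell f$ is invertible by (F1). The converse is immediate from (F1).

The unit is inverted by $\ell$, and in degree $0$ it is the surjection $p_0\to|\operatorname{Gp}p|$. The last claim holds because $\ell$ and $p\mapsto p_0$ preserve colimits. ∎

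**Lemma 2.2.** $G$ is an endofunctor of $\mathbf D$, and $F\mathcal Y\to G\mathcal Y$ is a natural exact morphism. Let $\phi:\mathcal Y\to\mathcal Z$ be a morphism of $\mathbf D$ with left adjoint $\psi$, and let $\psi_!$ be left adjoint to $G\phi$.

1. The unit of $\psi_!\dashv G\phi$ is invertible in simplicial degree $0$.
2. If $\phi$ is exact, then $\psi_!$ is given by applying $\psi$ levelwise, and $G\phi$ and $F\phi$ are exact.

*Proof.* The inclusion $\mathcal X\to G\mathcal Y$ has left adjoint $p\mapsto|\pi p_\bullet|$ and right adjoint $p\mapsto p_0$.

For (D), take a cartesian transformation $y_k\to x_k$ in $G\mathcal Y$ with $x_k\in\mathcal X$, and let $p\to x$ be its levelwise colimit. Then $p_0\in\mathcal X$, and $p\times_xx_k\simeq y_k$ by (D) in $\mathcal Y$. The base changes to the $x_k$ preserve pullbacks and are jointly conservative, so $p$ is Segal. Hence the colimits occurring in (D) are computed levelwise, and (D) is inherited from $\mathcal Y$.

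The functor $G\phi$ commutes with cores. Its left adjoint is levelwise $\psi$ followed by reflection into $G\mathcal Y$. The inclusion $F\mathcal Y\to G\mathcal Y$ is exact by (F1).

Since $G\phi$ commutes with $\operatorname{cosk}$, the unit induces equivalences $\operatorname{Map}((\psi_!z)_0,x)\simeq\operatorname{Map}(z_0,x)$ for all $x\in\mathcal X$. This proves (1).

If $\phi$ is exact, levelwise $\psi$ already takes $G\mathcal Z$ into $G\mathcal Y$, and it preserves fibre products over $\mathcal X$. The left adjoint of $F\phi$ is the restriction of $\ell\psi_!$. This proves (2). ∎

**Lemma 2.3.** Let $\lambda$ be a limit ordinal and $(\mathcal Y^\alpha)_{\alpha<\lambda}$ a chain in $\mathbf D$ with exact transition maps $\phi_{\alpha\beta}$. The limit $\mathcal Y^\lambda$ along the left adjoints is the colimit of the chain in $\mathbf D$, and $G$ preserves this colimit. The coprojections $i_\alpha$ are exact. They are fully faithful if all $\phi_{\alpha\beta}$ are.

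*Proof.* By [HTT, 5.5.3.4, 5.5.3.13], $\mathcal Y^\lambda$ is presentable, its colimits are componentwise, and it is the colimit of the chain in $\mathrm{Pr}^R$. The functor $i_\alpha$ is right adjoint to the projection $y\mapsto y^\alpha$.

Suppose that $z\in\mathcal Y^\lambda$ is such that $z^\beta\to\phi_{\alpha\beta}z^\alpha$ is invertible for all $\beta\ge\alpha$. Then
$$\operatorname{Map}(y,z)=\lim_{\beta\geq\alpha}\operatorname{Map}(y^\beta,z^\beta)\simeq\operatorname{Map}(y^\alpha,z^\alpha),$$
so $z=i_\alpha z^\alpha$. This shows that $\mathcal X$ embeds in $\mathcal Y^\lambda$ as the families with all components in $\mathcal X$. In particular, this right adjoint embedding also preserves colimits. If the transition maps are fully faithful, the same computation applies to the family $(\phi_{\alpha\beta}a)_{\beta\ge\alpha}$ for any $a\in\mathcal Y^\alpha$, and shows that $i_\alpha$ is fully faithful.

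By exactness, fibre products over objects of $\mathcal X$ are componentwise. So (D) can be checked componentwise, and the $i_\alpha$ are exact morphisms of $\mathbf D$. A right adjoint $\mathcal Y^\lambda\to\mathcal Z$ under $\mathcal X$ has invertible counit on $\mathcal X$ if and only if all its composites with the $i_\alpha$ do. Thus $\mathcal Y^\lambda$ is the colimit in $\mathbf D$.

By Lemma 2.2, the chain $(G\mathcal Y^\alpha)$ has exact transition maps with levelwise left adjoints. The conditions defining $G\mathcal Y^\lambda$ can be checked componentwise, so $G\mathcal Y^\lambda\simeq\lim_\alpha G\mathcal Y^\alpha$. ∎

The formula for mapping spaces in a limit of categories also gives
$$y\simeq\lim_{\alpha<\lambda}i_\alpha y^\alpha\qquad(y\in\mathcal Y^\lambda).\tag{2}$$

We recall the formal part of Adámek's construction; compare [G23, §2].

**Lemma 2.4.** Let $H$ be an endofunctor of a category and $c:Y\to HY$ a coalgebra. If $\operatorname{colim}_nH^nY$ exists and is preserved by $H$, it is a fixed point, and it is the reflection of $Y$ into the full subcategory of fixed points. The dual statement holds for algebras.

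*Proof.* The map $c$ is a coalgebra map $(Y,c)\to(HY,Hc)$, and colimits of coalgebras are computed on underlying objects. The structure map of the colimit is the shift equivalence followed by $\operatorname{colim}H^{n+1}Y\simeq H\operatorname{colim}H^nY$. For a fixed point $Z$, restriction of coalgebra maps $\operatorname{Map}(HY,Z)\to\operatorname{Map}(Y,Z)$ has the inverse $g\mapsto c_Z^{-1}\circ Hg$. Apply this to every $H^nY$ and pass to the limit. ∎

## 3. All fixed points agree up to ∞-surjections

Since $F\mathcal Y\to G\mathcal Y$ is a monomorphism, both $\mathbf{Fix}_F$ and $\mathbf{Fix}_G$ are full subcategories of the category of $G$-coalgebras in $\mathbf D$. Call a $G$-coalgebra *regular* if it belongs to one of them.

For regular $\mathcal Y$, we identify $y\in\mathcal Y$ with its image $y_\bullet\in G\mathcal Y$. Then $\kappa y=y_0$, and $\partial$ is an operation on the maps of $\mathcal Y$. For $0\le n\le\infty$, put
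$$E_n=\{f:\ \kappa(\partial^kf)\text{ is surjective for all }0\le k<n\}.$$
The *$\infty$-surjections* are the maps in $E_\infty$. A morphism of regular coalgebras commutes with $\kappa$ and $\partial$, so it preserves and reflects every $E_n$.

We first show that these are left classes of factorisation systems. For ordinary higher categories this is known from [LMRSW, Lo, GH], and we adapt the homwise construction of [LMRSW].

Call a class $E$ of maps in a presentable category *good* if:

* it contains the equivalences and is closed under composition and base change;
* it spans an accessible subcategory of the arrow category that is closed under colimits.

A good class is closed under cobase change and is generated under colimits by a set. It is therefore the left class of a factorisation system $(E,M)$ [HTT, 5.5.5.7]. We use the standard properties in [HTT, §5.2.8]. Factorisation systems extend levelwise to diagram categories, both classes are closed under retracts, $M$ is closed under limits, and there are cancellation laws
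$$f,\,gf\in E\Rightarrow g\in E,\qquad g,\,gf\in M\Rightarrow f\in M.$$
A good class is also closed under fibre products of maps over a fixed base, by base change and composition.

**Lemma 3.1.** Let $E$ be good in a distributor $\mathcal Y$, with right class $M$. Let $a\to q$ be a map of simplicial objects, invertible in degree $0$, with $q\in G\mathcal Y$. Let $a\to m\to q$ be its levelwise factorisation. Then $m_0\simeq q_0$, and the Segal maps of $m$ lie in $M$. If $a$ is Segal, then $m\in G\mathcal Y$.

*Proof.* The first claim is clear. Let $s:m_k\to m_1\times_{m_0}\dots\times_{m_0}m_1$ be a Segal map. Both its source and its target map to $q_k$ by maps in $M$, so $s\in M$. If $a$ is Segal, both receive maps in $E$ from $a_k$. Then $s\in E$ as well, so $s$ is invertible. ∎

For a factorisation system $(E,M)$ on $\mathcal Y$, define classes of maps in $G\mathcal Y$ by
$$E^+=\{f:f_0\text{ surjective},\ \partial f\in E\},\qquad E^\circ=\{f:f_0\text{ invertible},\ \partial f\in E\},\qquad M'=\{f:\partial f\in M\}.$$

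**Lemma 3.2.** Let $E$ be good.

1. $(E^\circ,M')$ is a factorisation system on $G\mathcal Y$.
2. $E^+$ is good in $G\mathcal Y$, and its restriction is good in $F\mathcal Y$. In both cases the corresponding right class is contained in $M'$.

*Proof.* (1) Applying Lemma 3.1 to $p\to f^*q$ factors any $f:p\to q$ as a map in $E^\circ$ followed by a map in $M'$. Both classes are closed under retracts.

Let $e\in E^\circ$, and let $g:p\to q$ lie in $M'$. Then $e$ is levelwise in $E$ and $p\to g^*q$ is levelwise in $M$, so these maps are orthogonal. Since $e_0$ is invertible, $e$ is left orthogonal to $\operatorname{cosk}p_0\to\operatorname{cosk}q_0$, and hence to its base change $g^*q\to q$. Thus $e$ is left orthogonal to $g$.

(2) The map $\partial(gf)$ is $\partial f$ followed by a base change of $\partial g$. If $f'$ is a base change of $f$, then $f'_0$ and $\partial f'$ are base changes of $f_0$ and $\partial f$. So $E^+$ is closed under composition and base change. It is accessible, being the preimage of an accessible, accessibly embedded subcategory under the accessible functor $f\mapsto(f_0,\partial f)$ [HTT, 5.4.6.6]. These arguments also apply in $F\mathcal Y$.

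The factorisation (1) of Section 2 writes each map in $E^+$ functorially as a map in $E^\circ$ followed by a cover. Both of these classes lie in $E^+$. Both are closed under colimits, by the first part and Lemma 2.1. So $E^+$ is closed under colimits and is good in $G\mathcal Y$.

The units of $\ell$ are covers, so $\ell$ preserves $E^+$ by cancellation. Colimits in $F\mathcal Y$ are completions of colimits in $G\mathcal Y$. Hence the restriction of $E^+$ to $F\mathcal Y$ is closed under colimits too.

Finally, a map in either right class is right orthogonal to $E^\circ$. In the case of $F\mathcal Y$, this is because $\ell(E^\circ)\subseteq E^+$. Such a map therefore lies in $M'$. ∎

**Corollary 3.3.** In a regular coalgebra, $E_n$ is good for all $n\le\infty$. Write $M_n$ for its right class. If $n<\infty$ and $m\in M_n$, then $\partial^nm$ is invertible.

*Proof.* The class $E_0$ consists of all maps, and $E_{n+1}$ is the restriction of $E_n^+$. So the finite case follows from Lemma 3.2 by induction. A countable intersection of good classes is good, using [HTT, 5.4.7.3] for accessibility. ∎

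**Proposition 3.4.** Let $\phi:\mathcal Y\to\mathcal Z$ be any morphism of regular coalgebras, with left adjoint $\psi$. Then all units $z\to\phi\psi z$ and all counits $\psi\phi y\to y$ lie in $E_\infty$.

*Proof.* We show by induction on $n$ that all units lie in $E_n$. This is vacuous for $n=0$. Assume it for $n$, and let $z\in\mathcal Z$. Below, $\phi$ and $\psi$ are applied levelwise to simplicial objects.

Put $q=\psi_!z_\bullet\in G\mathcal Y$, with unit $\theta:z_\bullet\to\phi q$. By Lemma 2.2, the adjoint map $\psi z_\bullet\to q$ is invertible in degree $0$. Factor it levelwise using $(E_n,M_n)$:
$$\psi z_\bullet\longrightarrow m\xrightarrow{\ \mu\ }q.$$
The composite $e:z_\bullet\to\phi\psi z_\bullet\to\phi m$ is invertible in degree $0$. It is levelwise in $E_n$, by the inductive hypothesis and because $\phi$ preserves $E_n$.

Let $s$ be the $k$-th Segal map of $m$. Since $z_\bullet$ is Segal and $\phi$ preserves limits, $\phi(s)\circ e_k$ is a fibre product of $k$ copies of $e_1$ over $z_0$. It therefore lies in $E_n$. Cancellation gives $\phi(s)\in E_n$, and so $s\in E_n$. By Lemma 3.1, also $s\in M_n$. Hence $s$ is invertible and $m\in G\mathcal Y$.

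The universal property of $q$ now gives $\sigma:q\to m$ with $\phi(\sigma)\theta\simeq e$ and $\mu\sigma\simeq\mathrm{id}$, compatibly under $z_\bullet$. Thus $\theta$ is a retract of $e$, and so $\theta\in E_n^+$.

Let $q\to y_\bullet$ be the reflection of $q$ into $\mathcal Y\subseteq G\mathcal Y$. It is an equivalence or a completion, so it is a cover, and so is its image under $\phi$. For $y'\in\mathcal Y$ we have
$$\operatorname{Map}(y,y')\simeq\operatorname{Map}(q,y'_\bullet)\simeq\operatorname{Map}(z,\phi y').$$
Therefore $z_\bullet\to\phi q\to\phi y_\bullet$ is the unit at $z$, and it lies in $E_{n+1}$. This completes the induction.

For the counit $\varepsilon$, the triangle identity and cancellation give $\phi(\varepsilon)\in E_\infty$. Hence $\varepsilon\in E_\infty$. ∎

**Proof of Theorem B(1).** Factoring $y\to1$ using $(E_\infty,M_\infty)$ gives a reflection $h:\mathcal Y\to\mathcal Y^h$. It inverts $E_\infty$ and its units lie in $E_\infty$, so it is the localisation at $E_\infty$.

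Let $\phi:\mathcal Y\to\mathcal Z$ be a morphism of fixed points, with left adjoint $\psi$ and unit $\eta$. For $f\in E_\infty$, the equation $\phi\psi(f)\circ\eta=\eta\circ f$, Proposition 3.4 and cancellation give $\phi\psi(f)\in E_\infty$. So $\psi$ preserves $E_\infty$, and therefore $\phi(\mathcal Y^h)\subseteq\mathcal Z^h$.

The restricted functor has left adjoint $h\psi$. Its unit $z\to\phi h\psi z$ lies in $E_\infty$ by composition, and its counit $h\psi\phi y\to y$ lies in $E_\infty$ by cancellation. Both are maps between local objects, so both are invertible. ∎

## 4. The initial fixed point

Let $\mathcal Y$ be a $G$-coalgebra whose structure map is exact and fully faithful. By Lemmas 2.2–2.4, it has a reflection
$$\widetilde{\mathcal Y}=\operatorname{colim}(\mathcal Y\to G\mathcal Y\to G^2\mathcal Y\to\cdots)$$
into $\mathbf{Fix}_G$, and $\mathcal Y\to\widetilde{\mathcal Y}$ is exact and fully faithful.

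This applies to every $\mathcal Y\in\mathbf{Fix}_F$. It also applies to the initial coalgebra $\mathcal X$. Indeed, the left adjoint of $\mathcal X\to G\mathcal X$ is geometric realisation. This preserves fibre products over constant objects, because $\Delta^{\rm op}$ is sifted and colimits in $\mathcal X$ are universal. Thus
$$\mathcal P:=\widetilde{\mathcal X}$$
is initial in $\mathbf{Fix}_G$, and $\mathcal X\to\mathcal P$ is exact.

Identify $\mathcal P$ with $G\mathcal P$. Then $\mathcal J\mapsto F\mathcal J$ is a monotone operation on the subdistributors of $\mathcal P$. By Lemma 2.2 and induction, the inclusions $F^n\mathcal X\subseteq\mathcal P$ are exact. Their left adjoints $L_n$ satisfy $L_{n+1}p=\ell(L_np_\bullet)$.

**Definition 4.1.** Let $W$ be the class of $\infty$-surjections in $\mathcal P$ that are inverted by every $L_n$. Let $\mathcal I\subseteq\mathcal P$ be the full subcategory of $W$-local objects.

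Since $E_\infty$ is good and the inclusions $F^n\mathcal X\subseteq\mathcal P$ are exact, $W$ is closed under fibre products of maps over a fixed object of $\mathcal X$.

**Lemma 4.2.** $\mathcal I$ is a subdistributor of $\mathcal P$.

*Proof.* The class $W$ is accessible and closed under colimits in the arrow category, being a countable intersection of such classes. It is therefore generated under colimits by a set. So $\mathcal I$ is an accessible localisation of $\mathcal P$ [HTT, 5.5.4.15]. It contains $\mathcal X$ because $L_0$ inverts $W$, and the adjoints $\pi$ and $\kappa$ restrict to it.

For (D), take a cartesian transformation $y_k\to x_k$ with $y_k\in\mathcal I$ and $x_k\in\mathcal X$. Let $p\to x$ be its colimit in $\mathcal P$. It suffices to show that $p\in\mathcal I$. Since $x\in\mathcal I$, it is enough to show that $p\to x$ is right orthogonal to each $w:a\to b$ in $W$.

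Fix a map $b\to x$. By descent in $\mathcal P$, the map $\operatorname{Map}_{/x}(b,p)\to\operatorname{Map}_{/x}(a,p)$ is the limit of the maps
$$\operatorname{Map}_{/x_k}(b\times_xx_k,\,y_k)\longrightarrow\operatorname{Map}_{/x_k}(a\times_xx_k,\,y_k).$$
These are equivalences, because $w\times_xx_k\in W$ and both $y_k$ and $x_k$ are $W$-local. ∎

**Lemma 4.3.** Let $V$ be either $W$ or $E_\infty$. If $y\in\mathcal P$ is complete and every $y_k$ is $V$-local, then $y$ is $V$-local. In particular, $F\mathcal I\subseteq\mathcal I$.

*Proof.* Let $w:p\to q$ lie in $V$. We claim that $\partial w\in V$. This is clear for $E_\infty$. If $w\in W$, then the map $L_nw_\bullet$ of Segal objects is inverted by completion, so it is fully faithful. By exactness, this says that $L_n(\partial w)$ is invertible. This proves the claim.

It follows that $p\to w^*q$ is levelwise in $V$, so $\operatorname{Map}(-,y)$ inverts it. The map $w^*q\to q$ is a cover and $y$ is complete, so $\operatorname{Map}(-,y)$ inverts this map too. ∎

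**Lemma 4.4.** Every subdistributor $\mathcal J\subseteq\mathcal P$ with $F\mathcal J\subseteq\mathcal J$ contains $\mathcal I$. Consequently $F\mathcal I=\mathcal I$.

*Proof.* By (F2) we may replace $\mathcal J$ by $\bigcap_nF^n\mathcal J$, and so assume that $F\mathcal J=\mathcal J$. The inclusion $\mathcal J\to\mathcal P$ is then a morphism of regular coalgebras. By Proposition 3.4, each reflection map $p\to L_{\mathcal J}p$ lies in $E_\infty$.

By induction, $F^n\mathcal X\subseteq\mathcal J$ for all $n$. So each $L_n$ inverts the reflection map, which therefore lies in $W$. If $p\in\mathcal I$, this map has a retraction, and hence $p\in\mathcal J$.

By Lemma 4.3 we may take $\mathcal J=F\mathcal I$. This gives $\mathcal I\subseteq F\mathcal I\subseteq\mathcal I$. ∎

**Proof of Theorem A.** By Lemma 4.4, $\mathcal I\in\mathbf{Fix}_F$, and the inclusion $i:\mathcal I\to\mathcal P$ is a map of $G$-coalgebras.

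For $\mathcal Y\in\mathbf{Fix}_F$, let $u_{\mathcal Y}:\mathcal P\to\widetilde{\mathcal Y}$ be the unique coalgebra map. It is natural in $\mathcal Y$. The preimage $\mathcal J$ of $\mathcal Y\subseteq\widetilde{\mathcal Y}$ is a subdistributor of $\mathcal P$, since it is a pullback in $\mathbf D$. As a coalgebra map, $u_{\mathcal Y}$ carries $F\mathcal J$ into $F\mathcal Y=\mathcal Y$. So $F\mathcal J\subseteq\mathcal J$, and Lemma 4.4 gives $\mathcal I\subseteq\mathcal J$.

The natural map $\mathcal Y\to\widetilde{\mathcal Y}$ is a monomorphism of coalgebras, because both it and its image under $G$ are fully faithful. We have shown that $u_{\mathcal Y}i$ factors through it for every $\mathcal Y$. The factorisations therefore form a natural transformation
$$\epsilon_{\mathcal Y}:\mathcal I\to\mathcal Y$$
from the constant functor at $\mathcal I$ to the identity of $\mathbf{Fix}_F$.

Extend $i$ to a coalgebra map $\tilde\imath:\widetilde{\mathcal I}\to\mathcal P$. Initiality of $\mathcal P$ gives $\tilde\imath\,u_{\mathcal I}\simeq\mathrm{id}$. Hence $i\,\epsilon_{\mathcal I}\simeq\tilde\imath\,u_{\mathcal I}\,i\simeq i$. Since $i$ is a monomorphism, $\epsilon_{\mathcal I}\simeq\mathrm{id}$.

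The self-map $g\mapsto g\,\epsilon_{\mathcal I}$ of $\operatorname{Map}(\mathcal I,\mathcal Y)$ is thus homotopic to the identity. By naturality, it is also homotopic to the constant map at $\epsilon_{\mathcal Y}$. So this space is contractible, and $\mathcal I$ is initial in $\mathbf{Fix}_F$.

Finally, $F$ preserves limits of towers. By the dual form of Lemma 2.4, the inclusion of $\mathbf{Fix}_F$ into $F$-algebras has a right adjoint, so it preserves initial objects. ∎

## 5. Identification of the initial fixed point

**Lemma 5.1.** In a regular coalgebra, every $(n-2)$-truncated map of $\mathcal X$ lies in $M_n$.

*Proof.* This is clear for $n=0$. Assume it for $n$, and let $g$ be $(n-1)$-truncated. Its diagonal $\partial g$ lies in $M_n$, so $g$ is right orthogonal to $E_n^\circ$ by Lemma 3.2. As a map between complete objects, $g$ is also right orthogonal to covers. Each map in $E_n^+$ is a composite of maps of these two kinds, so $g\in M_{n+1}$. ∎

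**Proof of Theorem B(2).** Let $\mathcal X$ be hypercomplete, and let $f$ be an $\infty$-surjection in $\mathcal P$. By Lemma 5.1, $\pi f$ is left orthogonal to all truncated maps of $\mathcal X$. It is thus $\infty$-connective, and so invertible. Hence the objects of $\mathcal X$ are $E_\infty$-local.

By Lemma 4.3 and induction, so are the objects of each $F^n\mathcal X$. Thus every $L_n$ inverts $E_\infty$, and $W=E_\infty$. Every $\infty$-surjection in $\mathcal I$ is then a map in $W$ between $W$-local objects, and so is invertible. Therefore $\mathcal I^h=\mathcal I$, and B(1) gives $\mathcal I\simeq\mathcal Y^h$.

If $\mathcal X$ is not hypercomplete, it contains a noninvertible $\infty$-connective map. This map lies in $E_\infty$, so $\mathcal X\not\subseteq\mathcal Y^h$. But the image of $\mathcal I$ contains $\mathcal X$. ∎

### Cells

An object $C\in\mathcal T$ is a compatible sequence of complete $n$-fold Segal objects in $\mathcal X$. These are defined by finite limit conditions [L, §1.1]. Applying $\operatorname{Map}(U,-)$ for $U\in\mathcal X$ therefore gives an ordinary $(\infty,\infty)$-category $C(U)$. Its $k$-cells are the maps $U\to\operatorname{Cell}_kC$, where
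$$\operatorname{Cell}_0C=\kappa C,\qquad\operatorname{Cell}_{k+1}C=\operatorname{Cell}_k(C_1).$$
The functors $\operatorname{Cell}_k$ are accessible and preserve limits. They are jointly conservative on $\mathcal T$, by the Segal conditions. By completeness, the degeneracy $\operatorname{Cell}_{k-1}C\to\operatorname{Cell}_kC$ is the inclusion of the subobject of invertible $k$-cells.

"Locally" will mean "after restriction along some surjection $U'\to U$". For $f:C\to D$, the fibre of $(\partial f)(U)$ over a pair of objects $(a,b)$ is the functor $C(U)(a,b)\to D(U)(fa,fb)$. Iterating, we see that for $k\geq1$ the map $\kappa\partial^kf$ is surjective if and only if the following holds: for all parallel $(k-1)$-cells $a,b$ of $C(U)$, every $k$-cell $fa\to fb$ lifts locally to a $k$-cell $a\to b$.

**Definition 5.2.** A *family* $R$ in $C$ is a sequence of subobjects $R_k\subseteq\operatorname{Cell}_kC$, for $k\ge1$. Let $\Phi R$ be the family of cells $u:a\to b$ for which there locally exist cells $v,v':b\to a$ and cells
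$$1_a\to vu,\qquad uv'\to1_b$$
with the latter two in $R$. (Thus $(\Phi R)_k$ is the image in $\operatorname{Cell}_kC$ of the object of such data.) Call $R$ *coinductive* if $R\subseteq\Phi R$. Call $C$ *coinductively complete* if every coinductive family in $C$ consists of invertible cells.

For $f:C\to D$, let $N(f)$ be the family of cells with invertible image. Call $f$ *conservative* if $N(f)$ consists of invertible cells. A cell that locally has left and right inverses is invertible, so
$$R_{k+1}\subseteq N(f)_{k+1}\ \Longrightarrow\ (\Phi R)_k\subseteq N(f)_k.\tag{3}$$

**Lemma 5.3.** Let $f:C\to D$ lie in $E_n$, with $n<\infty$.

1. $N(f)_k\subseteq(\Phi N(f))_k$ whenever $k+1<n$.
2. If $f$ is conservative, then $\operatorname{Cell}_kf$ is $(n-k-1)$-connective for $0\le k\le n$.

*Proof.* (1) Let $u:a\to b$ be a $k$-cell with $fu$ invertible. Locally lift $(fu)^{-1}$ to $v:b\to a$. Then locally lift invertible cells $1\to f(vu)$ and $f(uv)\to1$. These last two lifts lie in $N(f)$.

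(2) We use induction on $n$, the case $n=0$ being vacuous. For $n\geq1$, the map $\partial f$ lies in $E_{n-1}$. It is conservative, because its composite with the projection to $D_1$ is. So $\kappa\partial f$ is $(n-2)$-connective.

By completeness and conservativity, the base change of $\kappa\partial f$ along the inclusion of the invertible cells,
$$C_0\times_{D_0}C_0\longrightarrow\kappa D_1\times_{D_0\times D_0}(C_0\times C_0),$$
is the diagonal of $f_0$. Since $f_0$ is surjective, it is $(n-1)$-connective. For $k\ge1$, the map $\operatorname{Cell}_kf$ is $\operatorname{Cell}_{k-1}(\partial f)$ followed by a base change of $f_0\times f_0$. Both maps are $(n-k-1)$-connective. ∎

**Proof of Theorem B(3).** Let $C$ be coinductively complete, and let $\eta:C\to hC$ be the reflection into $\mathcal T^h$. The family $N(\eta)$ is coinductive by Lemma 5.3(1), so $\eta$ is conservative. By Lemma 5.3(2), every $\operatorname{Cell}_k\eta$ is $\infty$-connective, and hence invertible. Thus $C\in\mathcal T^h$.

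Conversely, let $C\in\mathcal T^h$ and let $R$ be a coinductive family in $C$. Write $Q_k$ for the left adjoint of $\operatorname{Cell}_k$. The degeneracies induce maps $Q_k\to Q_{k-1}$. Let $r:C\to C'$ be the cobase change of
$$\coprod_{k\geq1}Q_kR_k\longrightarrow\coprod_{k\geq1}Q_{k-1}R_k$$
along the map to $C$ given by $R$. Then $\operatorname{Map}(C',B)$ is the subspace of $\operatorname{Map}(C,B)$ of maps that invert $R$.

Fix $n$, and factor $r=me$ with $e\in E_n$ and $m\in M_n$. By Corollary 3.3, $m$ induces equivalences on $n$-fold iterated hom-categories. It therefore reflects invertibility of cells of dimension greater than $n$. So $e$ inverts $R_k$ for $k>n$. By (3) and descending induction, $e$ inverts all of $R$.

The universal property of $r$ now exhibits $r$ as a retract of $e$, so $r\in E_n$. As $n$ was arbitrary, $r\in E_\infty$. Since $C$ is local, $r$ has a retraction. Hence $R$ already consists of invertible cells. ∎

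## 6. Adámek's chain

We construct the chain in the category of $F$-coalgebras. Start with the initial coalgebra $\mathcal A_0=\mathcal X$. Given $(\mathcal A_\alpha,c_\alpha)$, put $\mathcal A_{\alpha+1}=(F\mathcal A_\alpha,Fc_\alpha)$, with transition map $c_\alpha$. At limit ordinals take colimits.

These colimits exist by Lemma 2.3, because all transition maps are exact, as we check by induction. The left adjoint of $c_0$ is geometric realisation, so $c_0$ is exact. The functor $F$ preserves exactness. At a limit ordinal $\lambda$, the coprojections $i_\alpha$ are exact, and so is each $c_\lambda i_\alpha=F(i_\alpha)c_\alpha$. Fibre products over $\mathcal X$ in $\mathcal A_\lambda$ are componentwise, so $c_\lambda$ is exact.

By (F3), there are unique coalgebra maps $j_\alpha:\mathcal A_\alpha\to\mathcal T$. They are compatible with the transition maps, and $j_{\alpha+1}=Fj_\alpha$ under $F\mathcal T\simeq\mathcal T$. The map $j_0$ is exact by (F3), so the same induction shows that every $j_\alpha$ is exact. Write $\eta^\alpha:C\to\Lambda_\alpha C$ for the unit of the adjunction with right adjoint $j_\alpha$.

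For $C\in\mathcal T$, define a decreasing sequence of families by
$$R^\alpha(C)=\bigcap_{\beta<\alpha}\Phi R^\beta(C).$$
Thus $R^0(C)$ consists of all cells of positive dimension. By induction, every map in $\mathcal T$ preserves $R^\alpha$, and every coinductive family is contained in $R^\alpha$. Following the terminology of [ORW], call $C$ *$\alpha$-complete* if $R^\alpha(C)$ consists of invertible cells.

**Lemma 6.1.** Every object in the image of $j_\alpha$ is $\alpha$-complete.

*Proof.* For $\alpha=0$, all positive-dimensional cells of an object of $\mathcal X$ are invertible.

If $C$ is in the image of $j_{\alpha+1}$, then $C_1$ is in the image of $j_\alpha$, and so is $\alpha$-complete. Witnesses in a hom-category of $C$ give witnesses in $C_1$, so $R^\alpha(C)_{k+1}\subseteq R^\alpha(C_1)_k$ for $k\ge1$. All cells of $R^\alpha(C)$ of dimension at least $2$ are therefore invertible. By (3), so are all cells of $R^{\alpha+1}(C)$.

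For a limit ordinal $\lambda$, formula (2) writes each object in the image of $j_\lambda$ as a limit of objects in the images of the $j_\alpha$, $\alpha<\lambda$. These are $\lambda$-complete. A cell of a limit is invertible if all its projections are, so the limit is $\lambda$-complete. ∎

The next example is a transfinite version of the example of Henry–Loubaton [HL].

**Lemma 6.2.** If $\mathcal X$ is nontrivial, then for every $\alpha$ there is a coinductively complete object of $\mathcal T$ that is not $\alpha$-complete.

*Proof.* We define a free strict $\omega$-category $K$, in which some generators are labelled by ordinals. Start with two objects and a generating $1$-cell $e$ from one to the other, labelled $\alpha$. Recursively, for each $k$-dimensional generator $u:a\to b$ with label $\beta$, and each $\gamma<\beta$, adjoin:

* an unlabelled $k$-dimensional generator $v_{u,\gamma}:b\to a$;
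* two $(k+1)$-dimensional generators $1_a\to v_{u,\gamma}u$ and $uv_{u,\gamma}\to1_b$, both labelled $\gamma$.

Give a generator with label $\beta$ the *rank* $(\beta,0)$, and give $v_{u,\gamma}$ the rank $(\gamma,1)$. Order ranks lexicographically.

For a $k$-cell $u$ with $k\ge1$, let $[u]$ be its weight, as in [M]. This is the element of the free commutative monoid on the $k$-dimensional generators that counts their occurrences in $u$. By freeness, it is well defined, additive under all compositions, and zero on identities. Every $k$-cell is a composite of $k$-dimensional generators and identities, so only identities have weight zero. Say that $t$ *occurs in* $u$ if the coefficient $[u]_t$ is positive. Inspection of the two kinds of generators shows:

> $(*)$ For $k\geq 1$, a generator of dimension $k+1$ has smaller rank than every $k$-dimensional generator occurring in its source or target.

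For a $(k+1)$-cell $y$, put $dy=[\operatorname{target}y]-[\operatorname{source}y]$. Then
$$dy=\sum_{t'}[y]_{t'}\,dt',\tag{4}$$
because both sides are additive under all compositions and agree on generators and identities.

We claim that every coinductive family $R$ in $K$ consists of identities. Otherwise, choose a generator $t$ of least rank among those occurring in some cell $u:a\to b$ of $R$. There is a cell $y:1_a\to vu$ in $R$, and $t$ has positive coefficient in $dy=[v]+[u]$. By (4), $t$ occurs in the source or target of a generator $t'$ that occurs in $y$. By $(*)$, this contradicts minimality.

Weights also show that the only strictly invertible cells of $K$ are identities. So $K$ is gaunt, and it defines an $(\infty,\infty)$-category with discrete spaces of cells [BSP]. Applying the left exact constant sheaf functor gives $\underline K\in\mathcal T$. The object $\operatorname{Cell}_k\underline K$ is a coproduct of terminal objects, indexed by the $k$-cells of $K$.

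Let $R$ be a coinductive family in $\underline K$, and let $R^\sharp$ be the set of cells of $K$ whose summand meets $R$ in a non-initial object. For $u\in R^\sharp$, witnesses as in Definition 5.2 exist over some non-initial $U$. Decompose $U$ into summands on which the witnesses are constant. One summand is non-initial, and it gives witnesses for $u\in\Phi R^\sharp$. So $R^\sharp$ is coinductive, and consists of identities. Thus $\underline K$ is coinductively complete.

By induction on $\beta$, a generator labelled $\beta$ defines a global section of $R^\beta(\underline K)$. In particular $e$ lies in $R^\alpha(\underline K)$. It is not invertible, because $\mathcal X$ is nontrivial. ∎

**Proof of Theorem C(1).** Suppose that $c_\alpha$ is an equivalence. Then $j_\alpha$ is a morphism of fixed points. Take $C$ as in Lemma 6.2. By Proposition 3.4, $\eta^\alpha:C\to\Lambda_\alpha C$ is $\infty$-surjective. By Lemma 5.3(1), $N(\eta^\alpha)$ is coinductive, so it consists of invertible cells. But $R^\alpha(C)\subseteq N(\eta^\alpha)$ by Lemma 6.1. Thus $C$ is $\alpha$-complete, a contradiction. ∎

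**Proof of Theorem C(2).** The hypothesis implies that $\mathcal X$ is hypercomplete. By Theorem B, $\mathcal I\subseteq\mathcal T$ consists of the coinductively complete objects. It contains the image of every $j_\alpha$, by Lemma 6.1.

For the converse, note that $j_\alpha$ is exact. By Lemma 2.2, $\eta^{\alpha+1}$ is therefore obtained by applying $\eta^\alpha$ levelwise and composing with a cover. Induction on $n$ gives $\eta^{\alpha+n}\in E_n$, for every $\alpha$ and every object of $\mathcal T$.

Now let $C$ be coinductively complete. The families $N(\eta^\alpha)$ decrease with $\alpha$, since $\eta^\alpha$ factors through $\eta^\beta$ for $\beta\ge\alpha$. There is only a set of families in $C$, so they have a constant value $N$ from some ordinal $\delta$ onwards. Applying Lemma 5.3(1) to all the maps $\eta^{\delta+n}$ shows that $N$ is coinductive. These maps are therefore conservative. By Lemma 5.3(2), for each $k$ and $n\geq k$ the map
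$$x:=\operatorname{Cell}_kC\longrightarrow x_n:=\operatorname{Cell}_k\Lambda_{\delta+n}C$$
is $(n-k-1)$-connective. Convergence of Postnikov towers gives
$$\lim_nx_n\simeq\lim_m\lim_n\tau_{\le m}x_n\simeq\lim_m\tau_{\le m}x\simeq x.$$
By (2), it follows that $C\simeq\lim_n\Lambda_{\delta+n}C\simeq\Lambda_{\delta+\omega}C$. So $C$ lies in the essential image of $j_{\delta+\omega}$. ∎
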